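# Improved partial regularity of minimizing biharmonic maps into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge5$, we prove that the singular set of a minimizing biharmonic map from $\Omega\subset\mathbb R^n$ to $S^k$ has dimension at most $n-6$. The bound becomes $n-8$, $n-9$ and $n-10$ for $k\ge8$, $k\ge12$ and $k\ge18$, respectively. It is optimal for $k=5$ and for all $k\ge18$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge5$, be a bounded smooth domain and let $S^k$ be the unit sphere of $\mathbb R^{k+1}$. The Hessian energy of $u\in W^{2,2}(\Omega,S^k)$ is
$$\mathbb H(u)=\int_\Omega|\Delta u|^2\,dx .$$
We call $u$ a *minimizing biharmonic map* if $\mathbb H(u)\le\mathbb H(w)$ for every $S^k$-valued $w$ with $w-u\in W_0^{2,2}$. Its singular set $\mathcal S(u)$ is the complement of the largest open set on which it is smooth.

Chang–Wang–Yang [CWY] proved that $\mathcal H^{n-4}(\mathcal S(u))=0$, even for stationary maps, and Wang [W] extended this to compact targets. Hong–Wang [HW, Theorem A] obtained $\dim\mathcal S(u)\le n-5$ for minimizers into $S^k$, $k\ge4$. Scheven [S] proved the same bound for all compact targets, and Breiner–Lamm [BL] and Guo–Jiang–Xiang–Zheng [GJXZ] made it quantitative. These three papers give better bounds if the target admits no nonconstant minimizing tangent maps in low dimensions. To our knowledge, that hypothesis has not been verified for any $S^k$ with $k\ge5$.

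In the other direction, $x/|x|:\mathbb R^{k+1}\to S^k$ is minimizing for $k\ge4$ [HW]. Hong–Thompson [HT] showed that the equator map $(x/|x|,0)$ is minimizing for $n\ge10$ and unstable for $5\le n\le9$. For harmonic maps into spheres, the optimal codimension is known from the work of Schoen–Uhlenbeck [SU], Lin–Wang [LW] and Li [Li]. This suggests a question:

*Is the codimension of $\mathcal S(u)$ always at least $\min\{k+1,10\}$?*

We answer it affirmatively for $k=5$ and $k\ge18$, and improve the bound $n-5$ for every $k\ge5$. Put
$$d(k)=\begin{cases}6,&5\le k\le7,\\ 8,&8\le k\le11,\\ 9,&12\le k\le17,\\ 10,&k\ge18.\end{cases}$$

**Theorem A.** *Let $k\ge5$ and let $u\in W^{2,2}(\Omega,S^k)$ be a minimizing biharmonic map. Then $\mathcal S(u)$ is empty if $n<d(k)$ and discrete if $n=d(k)$. If $n>d(k)$, its Hausdorff dimension and its local Minkowski dimension are at most $n-d(k)$. Moreover, $|\nabla^iu|$ is locally in weak $L^{d(k)/i}$ for $1\le i\le4$. For $k=5$ and $k\ge18$, the number $d(k)$ cannot be increased.*

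For $6\le k\le17$ the optimal codimension remains open.

By a *minimizing cone* we mean a map $u(x)=\varphi(x/|x|)$, with $\varphi\in C^\infty(S^{n-1},S^k)$, that is minimizing on every ball of $\mathbb R^n$. Dimension reduction derives Theorem A from the following result.

**Theorem B.** *If $k\ge5$ and $5\le n<d(k)$, every minimizing cone from $\mathbb R^n$ to $S^k$ is constant.*

For $k\ge8$ we use only the second variation. Testing it with the conformal fields of the target goes back to Leung [Le] and [SU]. From Li's work on harmonic maps [Li] we take two further ideas: correcting these fields by Killing fields built from the mean of $\varphi$, and singling out the directions orthogonal to its first spherical harmonics. The Hessian energy produces additional terms that are quartic in $\nabla\varphi$. We control them through the spectrum of one-forms and a weighted sum of two inequalities.

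For $k\le7$ the quartic terms have the wrong sign. There we deform $\varphi$ all the way to a constant by Möbius transformations and average over their axis. This averaging is in the spirit of Hardt–Lin [HL] and the extension lemma of [HW], but here the constants must be computed. The resulting upper bound for the energy contradicts a lower bound coming from stability and the sharp Sobolev inequality.

Section 2 contains the basic inequalities. Section 3 proves Theorem B for $k\ge8$, and Section 4 completes the proofs of both theorems. The appendix contains the examples and some spherical averages.

## 2. Comparison and stability inequalities

Let $\varphi(x/|x|)$ be a minimizing cone, and set
$$m=n-1,\quad \nu=n-4,\quad b=2\nu,\quad \gamma=\nu^2/2,\quad h=n\nu/4 .$$
In Sections 2–4, $\nabla$ and $\Delta$ act on $S^m$. Unmarked integrals and the $L^2$ norm $\|\cdot\|$ refer to the uniform probability measure on $S^m$. We write
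$$\mathcal E(g)=\int|\Delta g|^2+b|\nabla g|^2,\qquad e=|\nabla\varphi|^2,\qquad G_{ij}=\partial_i\varphi\cdot\partial_j\varphi .$$
The tension field $\tau=\Delta\varphi+e\varphi$ is orthogonal to $\varphi$. Put
$$E=\int e,\qquad T=\int|\tau|^2,\qquad X=\int e^2,\qquad Y=\int(e^2-|G|^2)\ge0,$$
so that $\|\Delta\varphi\|^2=T+X$.

**Lemma 2.1.** *Let $v:\mathbb R\times S^m\to S^k$ be smooth, equal to $\varphi$ for $t\ll0$, and independent of $t$ for $t\gg0$. Then*
$$\int_{\mathbb R}\exp(-\nu t)\Big[\mathcal E(v)-\mathcal E(\varphi)+\int\big(|v_{tt}|^2+2(n-2)|v_t|^2+2|\nabla v_t|^2\big)\Big]dt\ge0.\tag{2.1}$$

*Proof.* Comparing the cone with $v(-\log|x|,x/|x|)$ gives
$$\int_{\mathbb R}\exp(-\nu t)\Big[\|v_{tt}-(n-2)v_t+\Delta v\|^2-\|\Delta\varphi\|^2\Big]dt\ge0 .$$
With $g(t)=\|\nabla v\|^2-E$, we have
$$2\int(v_{tt}-(n-2)v_t)\cdot\Delta v=-g''+(n-2)g'+2\|\nabla v_t\|^2,$$
$$|v_{tt}-(n-2)v_t|^2=|v_{tt}|^2-(n-2)(|v_t|^2)_t+(n-2)^2|v_t|^2 .$$
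Integration by parts replaces each outer $t$-derivative by a factor $\nu$. This gives (2.1). ∎

**Lemma 2.2.** *There is a smooth function $\lambda$ with $(\Delta^2-b\Delta)\varphi=\lambda\varphi$. Every smooth field $W\perp\varphi$ satisfies*
$$J(W)+\gamma\|\nabla W\|^2+h^2\|W\|^2\ge0,\qquad J(W):=\mathcal E(W)-\int\lambda|W|^2.\tag{2.2}$$

*Proof.* In (2.1) take $v=(\varphi+\varepsilon\eta W)/|\varphi+\varepsilon\eta W|$ with $\eta\in C_c^\infty(\mathbb R)$. The terms of order $\varepsilon$ give the equation, and then $\mathcal E(v)-\mathcal E(\varphi)=\varepsilon^2\eta^2J(W)+O(\varepsilon^3)$. In the terms of order $\varepsilon^2$, take $\eta=\exp(\nu t/2)\eta_0(t/j)$ with a fixed cutoff $\eta_0$, divide by $j$, and let $j\to\infty$. Since $\nu^4/16+(n-2)\nu^2/2=h^2$, we obtain (2.2). ∎

Define
$$\bar\varphi=\int\varphi,\quad r=|\bar\varphi|^2,\quad f=\bar\varphi\cdot\varphi,\quad\psi=\varphi-\bar\varphi,\quad S=\gamma\|\nabla f\|^2+h^2\|1-f\|^2 .$$
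Then $\int f=r$, $\|\psi\|^2=1-r$, $\varphi\cdot\psi=1-f$ and $|\nabla f|^2\le(r-f^2)e$.

For a unit vector $a$, put $z_a=a\cdot\varphi$ and $W_a=(1-f)a-z_a\psi$. This field is orthogonal to $\varphi$, and
$$\begin{aligned}|W_a|^2&=(1-f)^2-2(1-f)z_a(a\cdot\psi)+z_a^2|\psi|^2,\\ |\nabla W_a|^2&=|\nabla f|^2+|\psi|^2|\nabla z_a|^2+z_a^2e+2(a\cdot\psi)\nabla f\cdot\nabla z_a .\end{aligned}\tag{2.3}$$

**Lemma 2.3.** *Let $a$ run over an orthonormal basis of a subspace $L\subset\mathbb R^{k+1}$. Let $z$ be the projection of $\varphi$ to $L$, and put $Y_L=\sum_a\int(e|\nabla z_a|^2-|d\varphi(\nabla z_a)|^2)$. Then*
$$(\dim L)\,\mathcal E(\varphi)+4Y_L\le3\mathcal E(z)+6\int e|\nabla z|^2+\sum_a\big(\gamma\|\nabla W_a\|^2+h^2\|W_a\|^2\big),\tag{2.4}$$
$$4Y_L\ge2(m-1)\int(e|z|^2+|\nabla z|^2)-4T.\tag{2.5}$$

*Proof.* The operator $\Delta^2-b\Delta-\lambda$ annihilates every component of $\varphi$. Hence $J(W_a)=J(a-z_a\varphi)$, $\int\lambda z_a^2=\mathcal E(z_a)$ and $\int\lambda=\mathcal E(\varphi)$. The product rule gives
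$$|\Delta(z_a\varphi)|^2-\Delta\varphi\cdot\Delta(z_a^2\varphi)=(\Delta z_a)^2+2e|\nabla z_a|^2+4|d\varphi(\nabla z_a)|^2,$$
$$|\nabla(z_a\varphi)|^2-\nabla\varphi\cdot\nabla(z_a^2\varphi)=|\nabla z_a|^2 .$$
Since $|a-z_a\varphi|^2=1-z_a^2$, it follows that
$$J(W_a)=3\mathcal E(z_a)-\mathcal E(\varphi)+\int\big(2e|\nabla z_a|^2+4|d\varphi(\nabla z_a)|^2\big).$$
Summing (2.2) over $a$ proves (2.4).

On $S^m$, the lowest eigenvalue of the Hodge Laplacian is $m$ on exact one-forms and $2(m-1)$ on coexact one-forms [GM]. Thus every one-form $\sigma$ satisfies
$$\|d\sigma\|^2\ge2(m-1)\|\sigma\|^2-2\|\operatorname{div}\sigma\|^2 .$$
Apply this to the components of $\sigma=z_a\,d\varphi-\varphi\,dz_a$. Here $d\sigma=2\,dz_a\wedge d\varphi$, $|\sigma|^2=z_a^2e+|\nabla z_a|^2$, and $|\operatorname{div}\sigma|^2=z_a^2|\tau|^2+(a\cdot\tau)^2$. Summing over $a$ proves (2.5). ∎

For $L=\mathbb R^{k+1}$ we have $Y_L=Y$, and (2.3)–(2.4) give
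$$(k-2)\mathcal E(\varphi)+4Y\le6X+(k-1)S+h^2(1-r)+\gamma\int(2+r-2f)e.\tag{2.6}$$

## 3. Proof of Theorem B for $k\ge8$

Assume that $k\ge8$, $5\le n<d(k)$, and $\varphi$ is nonconstant, so that $r<1$. We derive two inequalities that are diagonal in spherical harmonics and then compare their coefficients.

**Lemma 3.1.** *For every $\kappa\ge0$,*
$$\begin{aligned}(k-2)\mathcal E(\varphi)\le{}&6\|\Delta\varphi\|^2+\big(2\gamma-4(m-1)+(\gamma+\kappa)r\big)E\\&+\big(h^2+\tfrac18(2\gamma+\kappa)^2r\big)(1-r)+(k-1)S-2\kappa\|\nabla f\|^2 .\end{aligned}\tag{3.1}$$

*Proof.* By (2.5), $6X-4Y\le6\|\Delta\varphi\|^2-4(m-1)E-2T$. From $\Delta f=\bar\varphi\cdot\tau-ef$ and $|\nabla f|^2\le(r-f^2)e$ we get
$$\int fe=\int\bar\varphi\cdot\tau,\qquad 0\le rE-2\|\nabla f\|^2-\int f\,\bar\varphi\cdot\tau .$$
Add $\kappa$ times the last inequality to (2.6). We have $(\bar\varphi\cdot\tau)^2\le(r-f^2)|\tau|^2$ and $\int f^2\ge r^2$. Therefore
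$$-\int(2\gamma+\kappa f)\,\bar\varphi\cdot\tau\le2T+\tfrac18(2\gamma+\kappa)^2r(1-r),$$
and (3.1) follows. ∎

Now fix a subspace $L$ of dimension $k-n$ orthogonal to $\bar\varphi$ and to the $n$ vectors $\int x_i\varphi$. The projection $z$ then has no spherical harmonics of degree $0$ or $1$.

**Lemma 3.2.** *For this choice of $L$,*
$$\begin{aligned}(k-n)\mathcal E(\varphi)\le{}&(k-n)S+8\|\Delta\varphi+m\varphi\|^2+3\mathcal E(z)\\&+\big(6m+2+\gamma(2+5r)\big)\|\nabla z\|^2+\big(\tfrac1{16}\gamma^2r-h^2(1-r)\big)\|z\|^2 .\end{aligned}\tag{3.2}$$

*Proof.* Put $\rho=\sqrt r$. Since $|\psi|\le1+\rho$ and $|\nabla f|\le\rho\sqrt e$, (2.3) gives
$$\sum_a|W_a|^2=(k-n)(1-f)^2-(1-r)|z|^2,$$
$$\sum_a|\nabla W_a|^2\le(k-n)|\nabla f|^2+(1+3\rho+r)|\nabla z|^2+(1+\rho)e|z|^2 .$$
Insert these and (2.5) in (2.4). Since $\gamma\le2(m-1)$ for $n\le9$, the terms containing $e|z|^2$ contribute at most
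$$\gamma\rho\int e|z|^2=\gamma\rho\int(|\nabla z|^2+z\cdot\tau)\le\gamma\rho\|\nabla z\|^2+4T+\tfrac1{16}\gamma^2r\|z\|^2 .$$
Next, $0\le|\nabla z|^2\le e$ and $(6e-8m)e=8(e-m)^2-2(e-2m)^2$. Hence
$$6e|\nabla z|^2\le8m|\nabla z|^2+8(e-m)^2 .$$
Finally, use $|\tau|^2+(e-m)^2=|\Delta\varphi+m\varphi|^2$ and $4\rho\le1+4r$. ∎

Let $\varphi_j,f_j,z_j$ denote the spherical harmonic components of degree $j$. The corresponding eigenvalues of $-\Delta$ satisfy $\mu_1=m$ and $\mu_j\ge2n$ for $j\ge2$. Set $\xi=\|f_1\|^2/(1-r)$.

**Lemma 3.3.** *We have $\xi\le\min\{(1+20r)/36,\ 0.26,\ 1.08-r\}$.*

*Proof.* We may assume $\rho=\sqrt r>0$ and, after a rotation, that $f_1$ is a multiple of $x_1$. Let $g$ and $g^+$ be the odd and even parts of $f/\rho$ under $x\mapsto-x$. Since $|f/\rho|\le1$, we have $|g|\le1$ and $|g|\le1-g^+$. Hence $\int|g|^p\le1-\rho$ for all $p\ge1$.

Now $\|f_1\|^2=rn(\int gx_1)^2$, $\int x_1^2=1/n$ and $\int x_1^4=3/(n(n+2))$. Hölder's inequality with $p=2$ and $p=4/3$, together with $n\le9$, yields
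$$\xi\le\frac{\rho^2}{1+\rho},\qquad \xi^2\le\frac{27}{11}\,\frac{\rho^4(1-\rho)}{(1+\rho)^2}.$$
The first bound of the lemma follows from
$$(1+20\rho^2)(1+\rho)-36\rho^2=(2\rho-1)^2(5\rho+1).$$
For the second, $\xi^2\le\frac{27}{44}\rho^3(1-\rho)\le\frac{27}{44}\cdot\frac{27}{256}<0.26^2$. For the third, $\rho^4/(1+\rho)^3\le\frac18$ gives $\xi^2\le\frac{27}{88}(1-r)\le(1-r+0.08)^2$. ∎

*Proof of Theorem B for $k\ge8$.* Take $\alpha$ and $\kappa$ from the table below, and put $K=k-1+\alpha(k-n)$. Our assumptions on $k$ give $K\ge K_0$, where $K_0$ is also listed there. Define
$$\begin{aligned}Q(\mu)={}&K(\gamma\mu+h^2)-2\kappa\mu,\\ R(\mu)={}&3(\mu^2+b\mu)+\big(6m+2+\gamma(2+5r)\big)\mu+\tfrac1{16}\gamma^2r-h^2(1-r),\\ P(\mu)={}&(K-1)(\mu^2+b\mu)-6\mu^2-8\alpha(\mu-m)^2-\big(2\gamma-4(m-1)+(\gamma+\kappa)r\big)\mu\\&-h^2-\tfrac18(2\gamma+\kappa)^2r-Kh^2(1-r)-\xi Q(m).\end{aligned}$$
Note that $Q>0$ on $[0,\infty)$. Add $\alpha$ times (3.2) to (3.1), and use
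$$1-r=\sum_{j\ge1}\|\varphi_j\|^2,\qquad S=h^2(1-r)^2+\sum_{j\ge1}(\gamma\mu_j+h^2)\|f_j\|^2 .$$
The result is
$$\sum_{j\ge1}P(\mu_j)\|\varphi_j\|^2\le\sum_{j\ge2}\big(Q(\mu_j)\|f_j\|^2+\alpha R(\mu_j)\|z_j\|^2\big).\tag{3.3}$$
Since $\bar\varphi\perp L$, we have $\|f_j\|^2\le r(\|\varphi_j\|^2-\|z_j\|^2)$. Thus (3.3) is impossible once we show
$$P(m)>0,\qquad (P-rQ)(\mu)>0,\qquad (P-\alpha R)(\mu)>0\qquad(\mu\ge2n).\tag{3.4}$$

For $K=K_0$, substitution gives the following lower bounds, with all coefficients rounded down. When $\alpha=0$, the third inequality in (3.4) follows from the second.

| $n$ | $\alpha$ | $\kappa$ | $K_0$ | $P(m)$ | $(P-rQ)(2n)$ | $(P-\alpha R)(2n)$ |
|---|---|---|---|---|---|---|
| 5 | 0 | 0 | 7 | $79+8r-25\xi$ | $217-41r-25\xi$ | |
| 6 | 0 | 0 | 7 | $108+51r-133\xi$ | $360-194r-133\xi$ | |
| 7 | 0 | 11 | 7 | $61+49r-250\xi$ | $437-400r-250\xi$ | |
| 8 | 1/2 | 0 | 13 | $126+744r-1560\xi$ | $1980-1824r-1560\xi$ | $956+318r-1560\xi$ |
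| 9 | 5 | 0 | 62 | $450+7668r-14047\xi$ | $16880-14254r-14047\xi$ | $3203+1237r-14047\xi$ |

By Lemma 3.3, the point $(r,\xi)$ lies on or below the polygonal line with vertices
$$(0,\tfrac1{36}),\qquad(0.418,\,0.26),\qquad(0.82,\,0.26),\qquad(1,\,0.08).$$
Every entry is decreasing in $\xi$ and positive at these four points, so it is positive at $(r,\xi)$.

The tabulated quantities are affine in $K$. They are negative at $K=0$, where the term $-7\mu^2$ outweighs the positive terms. Hence they are positive for all $K\ge K_0$.

Finally, $K\ge7+11\alpha$, so $P-rQ$ and $P-\alpha R$ are convex in $\mu$. Both are negative at $\mu=0$ and positive at $\mu=2n$, hence positive for $\mu\ge2n$. This proves (3.4). ∎

## 4. Proof of Theorem B for $5\le k\le7$, and of Theorem A

Assume that $n=5$, $5\le k\le7$, and $\varphi$ is nonconstant. Thus $b=2$, $\gamma=\frac12$ and $h^2=\frac{25}{16}$. Poincaré's inequality gives $1-r\le E/4$. Put $Z=T+Y$.

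**Lemma 4.1.** *We have*
$$(k-2)T+4Y\le(8-k)X,\qquad Z\ge3E,\qquad Z-E\ge2\sqrt X>0 .$$

*Proof.* Use $|\nabla f|^2\le(r-f^2)e$, $\|1-f\|^2\le1-r$ and $-2f-(k-1)f^2\le\frac14$. The last three terms of (2.6) then sum to at most
$$\big(\tfrac12(k+\tfrac94)+\tfrac{25}{64}k\big)E\le2(k-2)E .$$
Since $\mathcal E(\varphi)=T+X+2E$, the first inequality follows.

Bochner's formula for the covariant Hessian gives $\|\nabla d\varphi\|^2=Z-3E$, which proves the second. For the third, apply the sharp Sobolev inequality on $S^4$ [B],
$$2\Big(\int g^4\Big)^{1/2}\le\|\nabla g\|^2+2\|g\|^2,$$
to $g=\sqrt e$, and use $|\nabla g|\le|\nabla d\varphi|$. ∎

We now construct the comparison maps. For $a\in S^k$, write $\varphi=\cos\theta\,a+\sin\theta\,\mathbf n$, where $\theta\in[0,\pi]$ and $\mathbf n\perp a$ is a unit vector. For $0\le s<1$, put
$$w=\cos\vartheta\,a+\sin\vartheta\,\mathbf n,\qquad \exp(i\vartheta)=\frac{\zeta+s}{1+s\zeta},\qquad\zeta=\exp(i\theta).$$
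Thus $w$ is the composition of $\varphi$ with a Möbius transformation. With $y=s^2$ and $D=1+2s\cos\theta+s^2$, its conformal factor is $\chi=(1-y)/D$, and $\sin\vartheta=\chi\sin\theta$.

Let $\langle\cdot\rangle$ denote the average over $a\in S^k$, and set
$$M_p=\langle\chi^p\rangle,\qquad N=4y(1-y)^2\langle D^{-4}\sin^2\theta\rangle .$$
All the averages needed below are given by Proposition A2.

We let $s$ depend on $t$ through $y=(1+\exp(-3t))^{-1}$. Primes denote $t$-derivatives. Then
$$\omega:=2s'=3s(1-y),\qquad \omega'=\tfrac32(1-3y)\,\omega .$$
Let $I[g]$ be the constant multiple of $\int_{\mathbb R}\exp(-t)g\,dt$ normalized by $I[y]=27$. The measure $\exp(-t)dt$ is a multiple of $y^{-4/3}(1-y)^{-2/3}dy$, so the beta integral gives
$$I[y^{1+i}(1-y)^j]=27\,\frac{(2/3)_i\,(1/3)_j}{(i+j)!},$$
where $(\cdot)_i$ is the rising factorial. In particular,
$$\begin{aligned}I[y^i]&=27,\ 18,\ 15&&(i=1,2,3),\\ I[\omega^2y^i]&=54,\ 12,\ 5,\ \tfrac83,\ \tfrac{44}{27}&&(i=0,\dots,4),\\ I[\omega^4y^i]&=42,\ \tfrac{35}3,\ \tfrac{40}9&&(i=0,1,2).\end{aligned}\tag{4.1}$$

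Finally, for $c\in\mathbb R^{k+1}$ define the skew-symmetric matrix $A$ by $AV=(c\cdot V)a-(a\cdot V)c$, and put
$$v=\exp(-2sA)\,w,\qquad\mathcal K(c)=I\Big[\int\big\langle|v''|^2+6|v'|^2+2|\nabla v'|^2\big\rangle\Big].$$

**Lemma 4.2.** *For every $c$,*
$$I[1-M_2]\,(T+2E)+I[1-M_4-N]\,X+\tfrac4kI[N]\,Y\le\mathcal K(c).\tag{4.2}$$

*Proof.* Let $V$ be the gradient of $\log\chi$ on the target, evaluated at $\varphi$. The transformation law for the tension field gives
$$|\Delta w|^2=\chi^4e^2+\chi^2\Big|\tau+2\sum_i(V\cdot\partial_i\varphi)\partial_i\varphi-eV\Big|^2 .$$
For fixed $\theta$, the vector $V$ has length $2s\sin\theta/D$, and its direction is uniformly distributed in $\varphi^\perp$. On that space, $2\sum_i\partial_i\varphi\otimes\partial_i\varphi-e\,\mathrm{Id}$ has squared Hilbert–Schmidt norm $ke^2-4(e^2-|G|^2)$. Rotations preserve $\mathcal E$, so
$$\langle\mathcal E(v)\rangle=M_2(T+2E)+(M_4+N)X-\tfrac4kNY .$$
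Thus (4.2) is the average of (2.1), provided the profile $s$ may be used there.

To justify this, choose smooth $s_j:\mathbb R\to[0,1)$ that equal $s$ on $[-j,j]$, vanish for $t\ll0$, are constant for $t\gg0$, and satisfy $s_j+|s_j'|+|s_j''|\le Cs$. As a function of the parameter $s$, the map $v$ satisfies
$$|\partial_sv|^2+|\partial_s^2v|^2+|\nabla\partial_sv|^2\le C(D^{-2}+D^{-3}\sin^2\theta).$$
By Proposition A2, the average of the right side is bounded for $0\le s<1$, and $|\langle\mathcal E(v)\rangle-\mathcal E(\varphi)|\le Cy$. The averaged integrands in (2.1) for $s_j$ are therefore dominated by $Cy\exp(-t)$. Let $j\to\infty$. ∎

**Lemma 4.3.** *We have $\mathcal K(0)\le\frac{384k}{k+1}+108E$. If $k=5$, then*
$$\mathcal K(\bar\varphi/2)\le320-213r-12r^2+(56+27r)E.\tag{4.3}$$

*Proof. Step 1: the case $c=0$.* Put $\mathbf t=\sin\vartheta\,a-\cos\vartheta\,\mathbf n$ and $q=\omega\sin\theta/D=3s\sin\vartheta$. Differentiation gives
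$$w'=q\mathbf t=3s\big(a-(a\cdot w)w\big),\qquad w''=q'\mathbf t-q^2w,$$
$$|w''|^2=\tfrac94\omega^2\sin^2\theta\,\frac{2(1-y)^3-(1-3y)(1+y)D}{D^3}.$$
For $k=5$, (4.1) yields
$$I[\langle|w''|^2\rangle]=\tfrac{15}8I\big[\omega^2(1-\tfrac72y+8y^2-\tfrac72y^3)\big]=80,\qquad 6I[\langle q^2\rangle]=5I\big[\omega^2(1-\tfrac y2)\big]=240 .$$
A function $(c_1+c_2D)/D^3$ with $c_1\ge0$ is convex in $D$ wherever it is nonnegative. Hence $(|w''|^2+6q^2)/\sin^2\theta$ is convex in $\cos\theta$. Proposition A2 then gives, for $k\ge5$,
$$I[\langle|w''|^2+6q^2\rangle]\le\tfrac k{k+1}\cdot\tfrac65\cdot320 .$$
Also
$$|\nabla w'|^2=9y\big(|\nabla(a\cdot w)|^2+\cos^2\vartheta\,|\nabla w|^2\big)\le\omega^2e/D^2 .$$
Since $\langle D^{-2}\rangle\le1$, the first assertion follows. For $k=5$ we have more precisely
$$\langle|\nabla w'|^2\rangle=\omega^2e\,\big\langle D^{-2}(1-\tfrac45\sin^2\vartheta)\big\rangle=\tfrac13\omega^2(1+2y)e,\qquad 2I[\langle|\nabla w'|^2\rangle]=52e.\tag{4.4}$$

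*Step 2: the terms $|v''|^2+6|v'|^2$ for $k=5$.* Let $\beta^2=|c|^2-(a\cdot c)^2$, and let $\Pi$ be the orthogonal projection onto a plane containing $a$ and $c$. Then $A^2=-\beta^2\Pi$ and $\mathbf t\cdot Aw=c\cdot\mathbf n$. We have
$$|v'|=|w'-\omega Aw|,\qquad|v''|=|w''-\beta^2\omega^2\Pi w-A(\omega'w+2\omega w')| .$$
Expanding the squares gives
$$|v''|^2+6|v'|^2=|w''|^2+6q^2+B(\Pi w)-(c\cdot\mathbf n)\big(2\omega'q'+12\omega q+4\omega q^3+4\beta^2\omega^3q\big),\tag{4.5}$$
where
$$B(g)=\beta^2\big(-2\omega^2g\cdot g''+|\omega'g+2\omega g'|^2+6\omega^2|g|^2\big)+\beta^4\omega^4|g|^2 .$$

We claim that $I[B(\Pi w)]\le I[B(w)]$. Indeed, $B(w)-B(\Pi w)=B(w-\Pi w)$, and $w-\Pi w$ is $g=\sin\vartheta$ times a vector independent of $t$. Using $g'=-3sg\cos\vartheta$, we find
$$\begin{aligned}&-2\omega^2gg''+(\omega'g+2\omega g')^2+6\omega^2g^2-3\big((\omega^2g^2)'-\omega^2g^2\big)\\&\qquad=\omega^2g^2\big(18y+\tfrac94(1+3y)^2+9s(1+5y)\cos\vartheta\big)\\&\qquad\ge\tfrac94\omega^2g^2(1-s)^2(9s^2-2s+1)\ge0 .\end{aligned}$$
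Since $I[(\omega^2g^2)'-\omega^2g^2]=0$, the claim follows.

From $|w|=1$ we get $B(w)=\beta^2(\omega'^2+6\omega^2+6\omega^2q^2)+\beta^4\omega^4$. The expression
$$6\beta^2\omega^2q^2+\beta^4\omega^4-4\beta^2\omega^3q\,(c\cdot\mathbf n)$$
is nondecreasing in $\beta^2$ for $\beta^2\ge(c\cdot\mathbf n)^2$. So we may replace $\beta$ by $|c|$ in these three terms.

Next, $\langle\beta^2\rangle=\frac56|c|^2$, and for fixed $\theta$ the average of $c\cdot\mathbf n$ is $(c\cdot\varphi)\sin\theta$. With $p=1-\frac y2+\frac{y^2}{10}$, we have
$$\langle q\sin\theta\rangle=\tfrac56\omega p,\qquad\langle q^2\rangle=\tfrac56\omega^2(1-\tfrac y2),\qquad\langle q^3\sin\theta\rangle=\tfrac{35}{48}\omega^3(1-\tfrac35y).$$
Thus (4.5) gives
$$I[\langle|v''|^2+6|v'|^2\rangle]\le320+C_1|c|^2+42|c|^4-(C_2+C_3|c|^2)\,c\cdot\varphi ,$$
where, by (4.1),
$$\begin{aligned}C_1&=\tfrac56I[\omega'^2+6\omega^2]+5I[\omega^4(1-\tfrac y2)]=\tfrac{2565}8+\tfrac{1085}6<502,\\ C_2&=\tfrac53I[\omega'(\omega p)']+10I[\omega^2p]+\tfrac{35}{12}I[\omega^4(1-\tfrac35y)]=\tfrac{2165}{24}+485+\tfrac{1225}{12}>677,\\ C_3&=\tfrac{10}3I[\omega^4p]=\tfrac{3295}{27}>122 .\end{aligned}$$
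For $c=\bar\varphi/2$ we have $|c|^2=r/4$ and $\int c\cdot\varphi=r/2$. The integral of this bound over $S^4$ is therefore at most $320-213r-12r^2$.

*Step 3: the gradient term for $k=5$.* We have
$$|\nabla v'|^2\le|\nabla w'|^2-2\omega\sum_i\partial_iw'\cdot A\partial_iw+\omega^2|c|^2\chi^2e,$$
and $\partial_iw'\cdot A\partial_iw=3s(a\cdot\partial_iw)(Aw\cdot\partial_iw)$.

The last expression is linear in $c$ and even in $\partial_i\varphi$. Applying the orthogonal map that fixes $\varphi$ and equals $-\mathrm{Id}$ on $\varphi^\perp$ shows that its average depends on $c$ only through $c\cdot\varphi$. For $c=\varphi$ it equals $3s\sin\vartheta\sin\theta\,(\mathbf t\cdot\partial_iw)^2$. Hence
$$\Big\langle\sum_i\partial_iw'\cdot A\partial_iw\Big\rangle=\tfrac35s\langle\chi^3\sin^2\theta\rangle(c\cdot\varphi)e=\tfrac16\omega(1-y)^2(c\cdot\varphi)e .$$
Now use (4.4), $M_2=(1-y)^2$ and $I[\omega^2(1-y)^2]=35$. For $c=\bar\varphi/2$ we obtain
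$$2I[\langle|\nabla v'|^2\rangle]\le\big(52+\tfrac{35}3\sqrt r+\tfrac{35}2r\big)e\le(56+27r)e,$$
because $\sqrt r\le\frac13+\frac34r$. Together with Step 2 this proves (4.3). ∎

*Proof of Theorem B for $5\le k\le7$.* In each case we contradict (4.2).

**The case $k=7$.** Here $M_2=(1-y)^2(1-\frac y2)$, $M_4=(1-y)^3$ and $N=\frac72y(1-y)^2$. With $c=0$, (4.2) gives
$$39(T+2E)+21X+12Y\le336+108E .$$
Lemma 4.1 gives $X\ge4Z$ and $(Z-E)^2\ge16Z$, so $Z\ge16+E$. The left side is then at least $1344+162E$, a contradiction.

**The case $k=6$.** Here
$$M_4=M_2\le(1-y)^2(1-\tfrac27y),\qquad N\le\tfrac{24}7\big(y(1-y)^2+\tfrac49y^2(1-y)\big).$$
Thus $A_0:=I[1-M_2]\ge\frac{264}7$ and $B_0:=I[N]\le\frac{176}7$. Lemma 4.1 gives $X\ge2Z$ and $(Z-E)^2\ge8Z$, so $Z\ge8+E$. The left side of (4.2) is at least
$$2A_0E+(2A_0-\tfrac43B_0)Z\ge\tfrac{528}7E+\tfrac{880}{21}(8+E)>335+117E .$$
But $\mathcal K(0)<330+108E$.

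**The case $k=5$.** Here $M_2=(1-y)^2$, $M_4=(1-y)(1-\frac y3)$ and $N=\frac{10}3y(1-y)$. The coefficient of $X$ in (4.2) vanishes, which is the reason for our choice of $s(t)$. By (4.3),
$$36T+24Y+72E\le320-213r-12r^2+(56+27r)E.\tag{4.6}$$

Suppose that $E\ge4$. Since $Z\ge3E$, the left side is at least $144E$. The right side is at most $\max\{320+56E,\ 107+83E\}<144E$. Hence $E<4$.

Lemma 4.1 gives $(Z-E)^2\ge4T+\frac{16}3Y\ge4Z$, so $Z-E\ge4$. The positive number $U=Z-E+T/2$ therefore satisfies
$$U^2\ge(Z-E)^2+4T\ge8T+\tfrac{16}3Y=\tfrac{16}3(U+E).$$
Solving for $U$ and using concavity on $0\le E\le4$, we get
$$U\ge\tfrac83+\big(\tfrac{64}9+\tfrac{16}3E\big)^{1/2}\ge\tfrac{16}3+\tfrac23E .$$

Put $r_0=1-E/4\le r$. The left side of (4.6) equals $24U+96E$, which is at least $576-448r_0$. The right side is decreasing in $r$, so it is at most $544-329r_0-120r_0^2$. It follows that
$$120r_0^2-119r_0+32\le0 .$$
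This is impossible, because $119^2<4\cdot120\cdot32$. ∎

*Proof of Theorem A.* We use the following form of the dimension reduction of [HW] and [S]. Let $d\ge6$, and suppose that every minimizing cone from $\mathbb R^j$ to the target is constant for $5\le j\le d-1$. Let $u$ be a minimizing biharmonic map and let $\Omega'\Subset\Omega$. Then:

- For each $\eta>0$, the $\delta$-neighborhood of $\mathcal S(u)\cap\Omega'$ has volume $O(\delta^{d-\eta})$ [BL, Theorem 4.3].
- If $n=d$, then $\mathcal S(u)\cap\Omega'$ is finite [BL, Theorem 4.6].
- For $1\le i\le4$, $|\nabla^iu|$ is in weak $L^{d/i}(\Omega')$ [GJXZ, Theorem 1.5].

Theorem B verifies the hypothesis with $d=d(k)$. The volume estimate gives the dimension bounds. It also excludes singular points when $n<d$, since a single point contributes volume of order $\delta^n$. Optimality follows from Proposition A1. ∎

## 5. Appendix

The following examples are essentially those of [HW] and [HT].

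**Proposition A1.** *Let $k\ge4$, $j=\min\{k+1,10\}$ and $n\ge j$. The map $u(x',x'')=(x'/|x'|,0)\in S^k$ is minimizing on every ball of $\mathbb R^j\times\mathbb R^{n-j}$. Its singular set has dimension $n-j$.*

*Proof.* Let $w=u+V$ be a competitor, with $V$ extended by zero. The case $n=j=k+1$ is [HW, Proposition A1]. If $n=j=10$, then $\Delta^2u=189|x|^{-4}u$ and $2u\cdot V=-|V|^2$. Hence
$$\mathbb H(w)-\mathbb H(u)=\int\big(|\Delta V|^2-189|x|^{-4}|V|^2\big)dx\ge0$$
by Rellich's inequality, whose constant in $\mathbb R^{10}$ is $225$.

If $n>j$, integration by parts gives
$$\int\Delta_{x'}w\cdot\Delta_{x''}w\,dx=\int|\nabla_{x'}\nabla_{x''}V|^2dx\ge0 .$$
So $\mathbb H(w)\ge\int|\Delta_{x'}w|^2dx$, and the case $n=j$ applies on almost every slice. ∎

Write $\langle\cdot\rangle_k$ for the average over $S^k$, and $F$ for the Gauss hypergeometric function.

**Proposition A2.** *For functions $g$ of $\cos\theta$,*
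$$\langle g\sin^2\theta\rangle_k=\tfrac k{k+1}\langle g\rangle_{k+2},\qquad\langle D^{-p}\rangle_k=F\big(p,\,p-\tfrac{k-1}2;\,\tfrac{k+1}2;\,y\big).$$
*If $g$ is convex, then $\langle g\rangle_k$ is nonincreasing in $k$. In particular,*
$$\langle D^{-2}\rangle_5=\langle D^{-3}\rangle_7=\langle D^{-4}\rangle_9=1,\qquad\langle D^{-4}\rangle_5=\frac{1-y/3}{(1-y)^3},\qquad\langle D^{-4}\rangle_7=\frac1{1-y},$$
$$\langle D^{-1}\rangle_7=1-\tfrac y2+\tfrac{y^2}{10},\qquad\langle D^{-2}\rangle_7=1-\tfrac y2,\qquad\langle D^{-3}\rangle_9=1-\tfrac35y,$$
$$(1-y)^2\langle D^{-4}\rangle_6=\langle D^{-2}\rangle_6\le1-\tfrac27y,\qquad\langle D^{-4}\rangle_8\le1+\frac{4y}{9(1-y)} .$$

*Proof.* The density of $\theta$ is proportional to $\sin^{k-1}\theta$. This gives the first identity, and the second is [GR, 3.665(2)].

A coordinate on $S^{k+1}$ is distributed as a coordinate on $S^k$ multiplied by an independent factor in $[0,1]$. For convex $g$, the function $g(x)+g(-x)$ is nondecreasing on $[0,1]$. This proves the monotonicity.

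The listed identities come from terminating series and Euler's transformation $F(a,b;c;y)=(1-y)^{c-a-b}F(c-a,c-b;c;y)$. For the two inequalities, all nonconstant coefficients of $F(2,-\frac12;\frac72;y)$ are negative, and the coefficients of $F(4,\frac12;\frac92;y)$ are decreasing. ∎
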